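# Exchange Energy of the Electronic Edge

Claude

*Autonomous unpublished manuscript*

*For electrons in a smooth three-dimensional well, the leading error of the local density approximation for exchange is a universal logarithmic integral over the edge surface. We derive it, with its coefficient, for every well whose periodic orbits have measure zero. A generalized gradient approximation reproduces it if and only if its gradient coefficient is 1/9.*

Dirac's exchange formula, and the gradient corrections later added to it, rest on a nearly uniform gas. Kohn and Mattsson [1] observed that this picture fails where the Kohn–Sham orbitals become evanescent. They modeled that region by the Airy gas and computed its exchange hole numerically, leaving open how it is to be joined to the interior. Here we carry out the joining for the exchange energy of a general smooth system.

We measure energies from the chemical potential and write $h^2=\hbar^2/2m$, $U=-v_{\rm eff}$ and $H=-h^2\nabla^2-U$. The *interior* is $\Omega=\{U>0\}$ and the *edge surface* is $S=\{U=0\}$. The force is $F=|\nabla U|$, and the edge thickness is $l=(h^2/F)^{1/3}$.

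We assume that $U$ is smooth, with bounded derivatives of order two and higher, that it lies below a negative constant outside a bounded set, and that $F\ne0$ on $S$. No symmetry is required. The limit $h\to0$ at fixed $U$ is the limit of many electrons.

Let $P=\theta(-H)$, so that the exact density is $n(x)=2P(x,x)$. The exchange energy is $E_x=-e^2X$, and its local density approximation (LDA) is $-e^2X_{\rm LDA}$, where
$$X=\iint\frac{P(x,x')^2}{|x-x'|}\,dx\,dx',\qquad X_{\rm LDA}=\frac1{4\pi^3}\int(3\pi^2n)^{4/3}dx.\tag1$$

Call the well *aperiodic* if the periodic orbits of $p^2-U$ have zero Liouville measure on the surface $p^2=U$. This is the usual condition for a two-term Weyl law. Put $L=\ln(1/h)$ and $\Phi=\oint_SF\,dS$. **Our main result is that for every aperiodic well**
$$X-X_{\rm LDA}=\frac{\Phi}{96\pi^3}\,\frac L{h^2}+o\!\left(\frac L{h^2}\right).\tag2$$
Equivalently, with $l_0$ any fixed length,
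$$E_x-E_x^{\rm LDA}\simeq-\frac{e^2}{64\pi^3}\oint_S\frac{\ln(l_0/l)}{l^3}\,dS.\tag3$$

Since Ref. [1], the Airy gas has been used to build functionals [2] and shown to be the local limit of the density matrix at a smooth edge [3]. Surface corrections to exchange have been derived for free electrons in boxes and certain polytopes [4].

The closest work concerns two solvable wells. Argaman *et al.* [5] fitted a logarithmic term for hydrogenic orbitals, attributed part of it to the edge, and conjectured that it is 27/10 times the gradient-expansion value. Le Doussal, Smith and Argaman [6] found a logarithm in their exact solution of the isotropic oscillator and deferred its semiclassical explanation. A recent review still lists the edge as a possible obstacle to testing the gradient expansion [7].

The present work goes further in three ways: (i) the well has arbitrary shape; (ii) the coefficient is derived, with control of the shell oscillations, which can be much larger than the term sought; (iii) the oscillator's logarithm is shown to contain an additional part due to periodic orbits, so that it does not give the generic coefficient.

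**The Edge Electron Gas:** We take the size and depth of the well to be of order one. The sign $\lesssim$ hides constants independent of $h$ and of position, and $c$ is a small constant. The occupied orbitals are exponentially small away from $\bar\Omega$ [8]. We may therefore confine $x,x'$ to a ball by smooth factors $\zeta(x)\zeta(x')$, with $\zeta=1$ near $\bar\Omega$.

Let $\mathbf r=x'-x$ and $R=(x+x')/2$. For $|t|\le2T_0$, with $T_0$ small and fixed, the kernel of $e^{-itH/h}$ has the Van Vleck form [9]
$$K_t=(4\pi iht)^{-3/2}a\,e^{i\Theta/h},\qquad\Theta=r^2/4t+tu,\tag4$$
up to an error of arbitrarily high order in $ht$. The functions $u$ and $a$ are smooth, $u$ is even in $t$ and in $\mathbf r$, and $a$ is a polynomial in $h$. The Hamilton–Jacobi and transport equations give, with $U$ evaluated at $R$,
$$\begin{aligned}u&=U+\tfrac1{24}(\mathbf r\cdot\nabla)^2U-\tfrac1{12}t^2F^2+O(r^4+t^4),\\ a&=1-\tfrac16t^2\left[\nabla^2U+O(r^2+t^2+h|t|)\right].\end{aligned}\tag5$$

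Let $\chi(t)$ be smooth, even, supported in $|t|\le T_0$, and equal to 1 for $|t|\le T_0/2$. Define
$$P_0=\frac1{2\pi i}\int\frac{\chi K_t}{t-i0}\,dt,\qquad D=\frac1{2\pi h}\int\chi K_t\,dt,\qquad Q=P-P_0.\tag6$$
Then $Q=g(H/h)$, with $g$ bounded and rapidly decreasing. It carries the shell effects. Through Eq. (21) we need only $\chi(0)=1$ rather than $\chi=1$ near zero, and we retain $\chi''(0)$ for later use.

The local scales are
$$d=\max(U,h^{2/3}),\qquad\nu=d^{3/2}/h\ge1,\qquad k=U_+^{1/2}/h.\tag7$$
We write $w(x)$ for a factor that equals 1 in $\Omega$ and decays outside like an arbitrarily high power of $(1+|U|/h^{2/3})^{-1}$. Three estimates are needed.

First, for rapidly decreasing $\gamma$, and $\eta=h$ or $\eta=h/\sqrt d$,
$$\|\gamma(H/\eta)\delta_x\|^2\lesssim\eta h^{-3}d^{1/2}w,\qquad|P_0(x,x)|\lesssim h^{-3}d^{3/2}w.\tag8$$
To see this, majorize $|\gamma|^2$ by a Schwartz function whose Fourier transform has small support. The norm is then bounded by $\eta/h$ times a smoothly cut off integral of $K_t(x,x)$. Times $|t|\lesssim h/d$ contribute $O(h^{-2}d^{1/2})$ to that integral, by rescaling. Longer times contribute no more, since $|K_t|\lesssim|ht|^{-3/2}$.

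If $U<-h^{2/3}$, then $-\partial_t\Theta\gtrsim|U|+t^2$, while $(t-i0)^{-3/2}$ contains only components $e^{-itE}$ with $E\ge0$. No phase is stationary, and integration by parts gives $w$. The same argument with an extra $1/t$ bounds $P_0$.

Second, if $U(x)\ge h^{2/3}$, $r\le cd$ and $b$ is smooth, then
$$\left|\int\chi\,b\,t^jK_t\,dt\right|\lesssim\frac1{hr}\left(\frac r{\sqrt d}\right)^j,\qquad j=-1,0,1.\tag9$$
There are at most two pairs of stationary points. The direct path has $|t|\sim r/\sqrt d$ and $|\Theta''|\sim d^{3/2}/r$, and stationary phase gives the stated bound. The path reflected from $S$ has $|t|\sim|\Theta''|\sim\sqrt d$. It contributes $h^{-1}d^{j/2-1}$, which is no larger.

On the other dyadic time intervals, each integration by parts gains a factor $h/|t\Theta'|$, and the contributions sum geometrically. For $kr\le1$ the direct path is replaced by the interval $|t|\lesssim h/d$. By rescaling this contributes $(k/h)(h/d)^j$, again within (9).

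Third, for every $x$,
$$\int_{r\ge cd/2}\zeta(x')^2P_0(x,x')^2\,dx'\lesssim h^{-2}.\tag{10}$$
Split (6) smoothly at $|t|\sim c'\sqrt d$, with $c'\ll c$. For the shorter times $|\Theta'|\gtrsim r^2/t^2$. Two integrations by parts bound their contribution by $h^{-3/2}d^{-3/4}(h\sqrt d/r^2)^2$, which satisfies (10). The longer times give a rapidly decreasing function of $H\sqrt d/h$, to which (8) applies. If $U\le h^{2/3}$, Eq. (10) holds with no restriction on $r$, by (8), because $P_0^2-P_0$ is a rapidly decreasing function of $H/h$.

**Density:** For $U\ge h^{2/3}$, put $t=\sqrt U\tau$ in $P_0(x,x)$. The phase becomes $\nu\tau[1-F^2\tau^2/12+O(U\tau^4)]$. In the expansion about $t=0$, each power of $t$ acts as $-ih\partial_U$ on $k^3/6\pi^2$. Adding the stationary points $\tau\simeq\pm2/F$ gives
$$P_0(x,x)=\frac{k^3}{6\pi^2}\left[1-\frac{h^2F^2}{32U^3}+\frac{{\rm Re}(b\,e^{i\nu\vartheta})}{\nu^2}+O\!\left(\frac1{\nu^3}+\frac{h^2}{U^2}\right)\right].\tag{11}$$
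The Friedel term is present only near $S$. There $b$ and $\vartheta=4/(3F)+O(U)$ are smooth in $\sqrt U$ and along $S$. In the same way, $4\pi h^2D(x,x)=(k/\pi)[1+O(1/\nu)]$.

By (8), $Q(x,x)$ changes the bracket in (11) by $O(h/U)$. We now linearize $n^{4/3}$ about its Thomas–Fermi value. The quadratic error is at most of order
$$h^{-4}\int_{h^{2/3}}U^2\left(\nu^{-4}+h^2/U^2\right)dU=O(h^{-2}).$$
The remainder in (11) also contributes $O(h^{-2})$. So does the Friedel term, after one integration by parts in $U$, and so does the region $U<h^{2/3}$, by (8).

The $F^2$ term gives $-(96\pi^3h^2)^{-1}\int_{U>h^{2/3}}F^2U^{-1}dx$, and this integral equals $\frac23\Phi L+O(1)$. Hence
$$X_{\rm LDA}=\frac{C_0}{h^4}-\frac\Phi{144\pi^3}\frac L{h^2}+\int\frac{2k}\pi Q(x,x)\,dx+O(h^{-2}),\tag{12}$$
where $C_0=(4\pi^3)^{-1}\int U_+^2dx$.

**Exchange:** Let $X_0$ be $X$ with $P_0$ in place of $P$. It is an integral over two times $t,s$ with phase $[r^2/4t+r^2/4s+(t+s)v]/h$, where
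$$v=\frac{t\,u(t)+s\,u(s)}{t+s}.$$
The function $v$ is smooth because $tu$ is odd. We shall integrate over all $R$ at once, so that no surface dividing edge from interior is needed.

Let $\kappa$ be a smooth even function equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Define $\Xi(t/\lambda,s/\lambda)=\lambda\partial_\lambda[\kappa(t/\lambda)\kappa(s/\lambda)]$. On the support of $\chi(t)\chi(s)$,
$$1=\kappa(t/h)\kappa(s/h)+\int_h^{T_0}\Xi(t/\lambda,s/\lambda)\,\frac{d\lambda}\lambda .$$
Put $(t,s,\mathbf r)=\lambda(\tau,\tau',y)$ and $\Lambda=\lambda/h$. The scale $\lambda$ then contributes $\lambda^{-4}I(\Lambda,\lambda)\,d\lambda/\lambda$, where
$$I=\int dR\,\frac{d^3y}{|y|}\,d\tau\,d\tau'\;\Gamma(\tau,y)\Gamma(\tau',y)\,\Xi\,A\,e^{i\Lambda(\tau+\tau')v},\tag{13}$$
$$\Gamma(\tau,y)=\frac{(\Lambda/4\pi i\tau)^{3/2}}{2\pi i(\tau-i0)}\,e^{i\Lambda y^2/4\tau}.$$
Here $A=\zeta(x)\zeta(x')\chi(t)\chi(s)a(t)a(s)$. The factor $\Gamma$ is the Fourier transform in energy of the uniform-gas density matrix. It is thus a distribution in $\tau$ of fixed order, bounded by a power of $\Lambda$ uniformly in $y$.

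We regard $\Lambda\ge1$ and $\lambda\in[0,T_0]$ as independent, and claim that
$$I(\Lambda,\lambda)=\Lambda^2J(\lambda)+O(\Lambda),\tag{14}$$
together with two derivatives in $\lambda$. Divide (13) smoothly into three regions.

(a) *$|y|$ exceeds a large constant.* The $\tau$-derivative of the full phase has size $\Lambda y^2/\tau^2$. Integration by parts gains any power of $(\Lambda y^2)^{-1}$.

(b) *$y$ is bounded and $|\tau+\tau'|\ge1/4$.* For $R$ near $S$ we integrate by parts in $R$, since $\nabla_Rv=\nabla U+O(\lambda^2)\ne0$. Elsewhere we use the vector field $\tau\partial_\tau+\tau'\partial_{\tau'}+\frac12y\cdot\nabla_y$, under which $\Gamma\Gamma/|y|$ is homogeneous. It maps $(\tau+\tau')v$ to $(\tau+\tau')[U+O(\lambda^2)]\neq0$. Either way we gain any power of $1/\Lambda$.

Derivatives in $\lambda$ cost only powers of $\Lambda$ and $|y|$, so regions (a) and (b) fall within the error in (14).

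(c) *$y$ is bounded and $|\sigma|\le1/2$, where $\sigma=\tau+\tau'$.* Now $\tau$ and $\tau'$ have opposite signs and stay away from zero. With $y=2|\tau\tau'|^{1/2}p$, the integral becomes
$$\frac{\Lambda^3}{64\pi^5}\int\frac{d\tau\,d\sigma\;\Xi}{|\tau\tau'|^{3/2}}\int dR\,\frac{d^3p}{|p|}\,A\,e^{i\Lambda\sigma E},\qquad E=v-p^2.$$
Where $|E|$ is not small, the phase is nonstationary in $\sigma$.

Where $|E|$ is small, either $p$ is away from zero and $\nabla_pE\ne0$, or $R$ is near $S$ and $\nabla_RE\ne0$. We take $E$ as a coordinate in place of $|p|$ or of a component of $R$, respectively. In the second case the integrable factor $1/|p|$ is untouched. The resulting amplitude is therefore smooth in $(\sigma,E,\tau,\lambda)$.

Fourier inversion replaces $e^{i\Lambda\sigma E}$ by $(2\pi/\Lambda)\delta(\sigma)\delta(E)$, with error $O(\Lambda^{-2})$. This proves (14), with
$$J=\frac1{32\pi^4}\int\frac{\Xi(\tau,-\tau)}{|\tau|^3}W(\lambda\tau)\,d\tau,\qquad W(t)=\int dR\,\frac{d^3p}{|p|}\,A\,\delta(v-p^2).\tag{15}$$
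In $W$ we set $s=-t$, $\mathbf r=2|t|p$ and $h=0$. Equation (5) then gives
$$v=U+t^2\left[\tfrac16(p\cdot\nabla)^2U-\tfrac14F^2\right]+\dots,\qquad A=1+t^2\left[\chi''(0)-\tfrac13\nabla^2U\right]+\dots$$

The momentum integrals needed are
$$\int\frac{d^3p}{|p|}\left\{\delta,\ p^2\delta',\ \delta'\right\}(U-p^2)=2\pi\left\{\theta(U),\ \theta(U),\ \delta(U)\right\}.$$
Also $\int F^2\delta(U)\,dR=\Phi$ and, by Gauss's theorem, $\int_\Omega\nabla^2U\,dR=-\Phi$. Thus
$$\frac{W(t)}{2\pi}=|\Omega|+t^2\left[\left(\frac13-\frac1{18}\right)\Phi-\frac\Phi4+\chi''(0)|\Omega|\right]+O(|t|^3).\tag{16}$$
The terms in $\Phi$ sum to $\Phi/36$. Since $\int\Xi(\tau,-\tau)\,d\tau/|\tau|=2$, we obtain $J(\lambda)-J(0)=C_1\lambda^2+O(\lambda^3)$, with
$$C_1=\frac\Phi{288\pi^3}+\frac{\chi''(0)|\Omega|}{8\pi^3}.$$

Neither $A$ nor $v$ has a term linear in $\lambda$. Equation (14) therefore gives
$$\lambda^{-4}\left[I(\Lambda,\lambda)-I(\Lambda,0)\right]=h^{-2}\left[C_1+O(\lambda+h/\lambda)\right].$$
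Integration with $d\lambda/\lambda$ yields $C_1L/h^2+O(h^{-2})$.

The central piece $\kappa(t/h)\kappa(s/h)$ is $h^{-4}$ times an integral like (13), with $\Lambda=1$ and $\lambda=h$. That integral is smooth in $\lambda$, by (a). Setting $\lambda=0$ in it costs $O(h^{-2})$.

There remain the terms with $\lambda=0$. By (14), their $\Lambda$-integral can be extended to infinity at a cost $O(h^{-2})$. Up to a finite $\Lambda$ they sum to the exchange integral of locally uniform gases whose Fermi step is smoothed over an energy $1/\Lambda$. Their total is therefore Dirac's value $C_0/h^4$, and
$$X_0=\frac{C_0}{h^4}+C_1\frac L{h^2}+O(h^{-2}).\tag{17}$$

**Shell Effects:** The $Q$ term in (12) is bounded only by $h^{-3}$. We must show that the same term occurs in $X$. With $\psi_x=Q\delta_x$,
$$X=X_0+\int\frac{2k}\pi Q(x,x)\,dx+\int\zeta(x)\left[2\ell_x(\psi_x)+q_x(\psi_x)\right]dx,\tag{18}$$
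where
$$\ell_x(\psi)=\int\zeta\,\frac{P_0(x,x')\psi(x')}r\,dx'-\frac k\pi\psi(x),\qquad q_x(\psi)=\int\zeta\,\frac{|\psi|^2}r\,dx'.$$
Let $\|\psi\|_*=\|(1+H^2/h^2)\psi\|$. We shall prove that
$$|\ell_x(\psi)|\lesssim\frac L{hd}\|\psi\|_*,\qquad q_x(\psi)\lesssim\frac Ld\|\psi\|_*^2.\tag{19}$$
The first bound says that, on states near the Fermi level, the exchange operator acts nearly as the LDA exchange potential.

We begin by showing that, if $\|\psi\|+\|H\psi\|/h\le1$, then for all $x$ and $\rho$
$$|\psi(x)|\lesssim1/h,\qquad\int_{r\le\rho}|\psi|^2dx'\lesssim\rho/d.\tag{20}$$
We may take $\psi$ real. For $U(x)\ge h^{2/3}$ we use an identity of Rellich's type. In polar coordinates $(r,\omega)$ about $x$, put $\xi=r\psi$ and
$$M(r)=\int\left[\xi_r^2+\frac{U\xi^2}{h^2}-\frac{|\nabla_\omega\xi|^2}{r^2}\right]d\omega .$$
Then $M(0)=4\pi\psi(x)^2$, and
$$M'=\int\left[\frac{2|\nabla_\omega\xi|^2}{r^3}+\frac{U_r\xi^2-2r\xi_rH\psi}{h^2}\right]d\omega .$$

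The local energy estimate and Hardy's inequality give $\int_0^{cd}\!\int\xi_r^2\,d\omega\,dr\lesssim k^2$. Hence the second part of $M'$ has absolute integral $O(h^{-2})$. Moreover $M(r_1)\lesssim k^2/d=h^{-2}$ for some $r_1\in[cd/2,cd]$.

It follows that $M(r)$ for $r\le r_1$, and $\int_0^{r_1}\!\int r^{-3}|\nabla_\omega\xi|^2d\omega\,dr$, are both at most $O(h^{-2})$. Taking $r=0$ gives the first bound in (20). Integrating $M$ up to $\rho\le r_1$ gives the second, which is trivial for larger $\rho$.

For $U(x)<h^{2/3}$, Kato's inequality gives $-\nabla^2|\psi|\lesssim|\psi|/d^2+|H\psi|/h^2$ on $r\le d$. The local maximum estimate yields $|\psi(x)|\lesssim d^{-3/2}=1/h$. This bound now holds everywhere, and it implies the second one for $\rho\le d=h^{2/3}$. That completes (20).

Summing (20) over dyadic shells $r\ge h$, and using the pointwise bound for $r<h$, proves the estimate of $q_x$. It also gives
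$$\int_{r\le cd}\frac{|\psi|+|H\psi|/h}{r^2}\,dx'\lesssim\frac L{\sqrt d}\|\psi\|_* .$$

To estimate $\ell_x$ when $U\ge h^{2/3}$, let $H$ act on $x'$:
$$H\frac Dr=4\pi h^2D(x,x)\,\delta_x+\frac{2h^2\,\mathbf r\cdot\nabla D}{r^3}+\frac{HD}r.$$
In the middle term, differentiating the free phase $r^2/4t$ in (4) produces exactly $-P_0/r$. Differentiating $u$ or $a$ produces $r^{-2}$ times an integral (9) with $j=1$. The last term involves $HD=(2\pi i)^{-1}\int\chi'K_t\,dt$, of type $j=0$.

Let $\varphi(r/d)$ be a smooth cutoff falling from 1 to 0 between $r=cd/2$ and $r=cd$. Using (9) for the terms containing derivatives of $\varphi$ as well, we find
$$\varphi\frac{P_0}r=4\pi h^2D(x,x)\,\delta_x-H\!\left(\varphi\frac Dr\right)+O\!\left(\frac{\theta(cd-r)}{h\sqrt d\,r^2}\right).\tag{21}$$

Pair this with $\psi$, move $H$ onto $\psi$, and use $|D|\lesssim1/(h^2r)$. The last two terms then obey (19). The first differs from $k\psi(x)/\pi$ by $O(|\psi(x)|/d)$, which also obeys (19). The part $(1-\varphi)P_0/r$ is covered by (10) and Schwarz's inequality. For $U<h^{2/3}$, Eq. (19) follows directly from the unrestricted form of (10), because (20) gives $\|\psi/r\|\lesssim\|\psi\|_*/d$ and $k\le1/d$.

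By (8), $\|\psi_x\|_*\lesssim d^{1/4}w/h$. The last integrand of (18) is therefore $\lesssim(L/h^2)\,d^{-3/4}w$. The function $U^{-3/4}$ is integrable over $\Omega$, and the exterior integral of $d^{-3/4}w$ is $O(h^{1/6})$. By dominated convergence, it remains only to show that the integrand is $o(L/h^2)$ for almost every fixed $x\in\Omega$.

Aperiodicity enters here, through an argument familiar from local Weyl laws [10]. Orbits that pass through $p=0$ form a null set. Consider a nonperiodic orbit that avoids $p=0$. At a self-intersection its two momenta have equal length. They cannot be equal, since the orbit is not periodic. They cannot be opposite, since $p$ would then vanish halfway.

The self-intersections are therefore transversal, hence isolated and countable. By Fubini's theorem, for almost every $x$ the momenta on the sphere $p^2=U(x)$ whose orbits return to $x$ form a null set.

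Fix such an $x$ and a large time $T$. The momenta returning at some $T_0/2\le|t|\le T$ form a compact null set. Choose a smooth compactly supported $b(p)$, with $0\le b\le1$, equal to 1 near that set and with support of arbitrarily small measure on the sphere. Put
$$\delta^{(1)}=b(-ih\nabla)\delta_x,\qquad\delta^{(2)}=\delta_x-\delta^{(1)}.$$

We use two standard facts [8]. First, if the smooth Fourier transform $\hat\gamma$ is supported in $|t|\le T_0$, stationary phase gives
$$\langle\delta^{(1)},\gamma(H/h)\delta^{(1)}\rangle=\frac{\int\gamma\,dE}{(2\pi)^3h^2}\int b^2\,\delta(p^2-U)\,d^3p+o(h^{-2}),\tag{22}$$
and likewise for $\delta^{(2)}$ with $1-b$. Second, wave fronts follow classical orbits. So if $\hat\gamma$ is supported in $T_0/2\le|t|\le T$, then $\gamma(H/h)\delta^{(2)}$ and its derivatives are $O(h^\infty)$ in a fixed ball about $x$.

Now let $g_T(E)=g(ET/T_0)$, and write $\psi_x=\psi'+\psi''$ with
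$$\psi'=g(H/h)\delta^{(1)}+g_T(H/h)\delta^{(2)},\qquad\psi''=(g-g_T)(H/h)\delta^{(2)}.$$
Majorize $(1+E^2)^2g^2$ by a function $\gamma$ of the first kind. Then $\gamma(ET/T_0)$ majorizes $(1+E^2)^2g_T^2$, and the two facts give
$$\limsup_{h\to0}h^2\|\psi'\|_*^2\lesssim\int b^2\,\delta(p^2-U)\,d^3p+\frac1T .$$
The right side is as small as we please. By (19), $\psi'$ contributes an arbitrarily small multiple of $L/h^2$.

The function $g-g_T$ is of the second kind. Thus $\psi''$ is negligible near $x$ and has norm $O(1/h)$. By (9) and (10), both $\ell_x(\psi'')$ and $q_x(\psi'')$ are $O(h^{-2})$, with no logarithm.

The last term of (18) is therefore $o(L/h^2)$. Subtracting (12), with $\chi''(0)=0$ in (17), leaves the coefficient $\frac1{288}+\frac1{144}=\frac1{96}$. This proves Eq. (2).

**The Airy Gas:** The edge term in (16) can be checked independently. For $U=z$ and $h=1$, Eq. (4) is exact with $a=1$ and $u=Z-t^2/12$, where $Z$ is the depth of the midpoint $R$. Hence
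$$\int e^{-\beta Z}P\,dZ=\beta^{-1}(4\pi\beta)^{-3/2}e^{\beta^3/12-r^2/4\beta}.$$
Define the exchange density $e_A(Z)=\int P^2\,d^3r/r$ at fixed midpoint. Apply Plancherel's theorem on the line $\beta/2+iy$, and then do the Gaussian integral over $\mathbf r$. With $\varrho=\beta^2/4+y^2$, the result is a closed form in modified Bessel functions:
$$\begin{aligned}\int e^{-\beta Z}e_A\,dZ&=\frac{e^{\beta^3/12}}{16\pi^3\beta}\int\frac{e^{-\beta\varrho/4}}{\varrho^{3/2}}\,dy\\&=\frac{e^{5\beta^3/96}}{64\pi^3}\left[{\rm K}_1\!\left(\frac{\beta^3}{32}\right)-{\rm K}_0\!\left(\frac{\beta^3}{32}\right)\right].\end{aligned}\tag{23}$$

For small $\beta$ this is $1/(2\pi^3\beta^3)+(3/64\pi^3)\ln\beta+O(1)$. The first term is Dirac's. A well of fixed size corresponds to $\beta\sim h^{2/3}$, and the second term then gives $-\Phi L/(32\pi^3h^2)$. This is exactly the contribution of the term $-\Phi/4$ in (16).

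Taken alone, this Airy contribution would give $-7/288$ in place of $1/96$, the wrong sign. The remaining $10/288$ comes from $\nabla^2U$ throughout the interior. Gross and Dreizler [11] found a divergent coefficient for the Laplacian term and removed it by partial integration. When there is an edge, the boundary term survives as a flux through $S$.

**Harmonic Wells:** A harmonic well with two incommensurate frequencies is aperiodic. Otherwise the flow of $p^2-U$ has a least common period $T$, and the eigenvalues $E$ of $H/h$ lie on a lattice of spacing $2\pi/T$. Place the chemical potential midway between lattice points. On the spectrum,
$$\theta(-E)=\frac1{2\pi i}\int_{\rm period}\frac{(\pi/T)\,e^{-itE}\,dt}{\sin[\pi(t-i0)/T]}.$$
Multiply $\chi$ by $(\pi t/T)/\sin(\pi t/T)$, so that $\chi''(0)=\pi^2/3T^2$. Then $Q$ involves only times in $[T_0/2,\,T-T_0/2]$, at which almost no orbit returns. The preceding argument applies without the term $g_T$, and gives
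$$X-X_{\rm LDA}\simeq\left(\frac\Phi{96\pi^3}+\frac{|\Omega|}{24\pi T^2}\right)\frac L{h^2}.\tag{24}$$
The aperiodicity condition in (2) therefore cannot simply be dropped.

For $U=1-x^2$ we have $\Phi=8\pi$, $|\Omega|=4\pi/3$ and $T=\pi$. Thus
$$C_1=\frac1{36\pi^2}+\frac1{18\pi^2}=\frac1{12\pi^2}.$$
With $N$ occupied orbitals, $1/h\simeq2(6N)^{1/3}$, and $X$ is multiplied by $\sqrt h$ in oscillator units. The logarithm in (17) becomes $\sqrt N\ln N/(3\sqrt3\,\pi^2)$. This is precisely the logarithmic term in the exact solution of Ref. [6]. Two thirds of it are due to periodic orbits.

**Application to Gradient Approximations:** A generalized gradient approximation (GGA) multiplies the integrand of $X_{\rm LDA}$ by a factor $F_x(s)$, where $s=|\nabla n|/[2(3\pi^2)^{1/3}n^{4/3}]$. Suppose that $F_x=1+\mu_xs^2+O(s^3)$ for small $s$, and that $|F_x|\lesssim1+s$.

Differentiating (6) and proceeding as for (8) and (11) gives $|\nabla P_0(x,x)|\lesssim h^{-3}d^{1/2}w$ everywhere. For $U\ge h^{2/3}$ it gives
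$$\nabla P_0(x,x)=\frac{k^3}{4\pi^2U}\left[\nabla U+O(1/\nu)\right].$$
Applying (8) to $Q$ and $HQ/h$, the elliptic gradient estimate over one local wavelength yields $|\nabla Q(x,x)|\lesssim h^{-3}d\,w$.

The region $U\lesssim h^{2/3}$ therefore contributes $O(h^{-2})$. In the rest of $\Omega$,
$$s=\frac3{4\nu}\left[F+O\!\left(\nu^{-1}+\sqrt U\right)\right].$$
The main term of the integrand is $9\mu_xF^2/(64\pi^3h^2U)$, and the errors integrate to $O(h^{-2})$. Hence
$$X_{\rm GGA}-X_{\rm LDA}=\frac{3\mu_x\Phi}{32\pi^3}\frac L{h^2}+O(h^{-2}).\tag{25}$$

Comparing with (2), a GGA evaluated on the exact density gives the leading correction to the LDA in an aperiodic well if and only if
$$\mu_x=\tfrac19.\tag{26}$$
The same value serves for all such wells. It differs from Sham's $7/81$ and from the linear-response value $10/81$ [12]. It is one third of the value implied by the ratio 27/10 of Ref. [5].

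**Concluding remarks:** The leading error of LDA exchange in a smooth aperiodic well depends only on the force at the edge surface. Its coefficient is nevertheless fixed by the edge and the interior together. As in Ref. [1], the effective potential is taken as given and correlation is omitted. Nuclear singularities lie outside our assumptions, so no claim is made about atoms. We have not determined the term of order $h^{-2}$, which is smaller than (2) only by a logarithm and will matter at moderate electron numbers.

---

[1] W. Kohn and A. E. Mattsson, Phys. Rev. Lett. **81**, 3487 (1998).

[2] L. Vitos, B. Johansson, J. Kollár and H. L. Skriver, Phys. Rev. B **62**, 10046 (2000); R. Armiento and A. E. Mattsson, Phys. Rev. B **72**, 085108 (2005).

[3] D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr, Phys. Rev. A **94**, 063622 (2016); A. Deleporte and G. Lambert, arXiv:2109.02121.

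[4] T. Carvalho Corso and G. Friesecke, arXiv:2303.11370; T. Carvalho Corso, arXiv:2303.14149.

[5] N. Argaman, J. Redd, A. C. Cancio and K. Burke, Phys. Rev. Lett. **129**, 153001 (2022).

[6] P. Le Doussal, N. R. Smith and N. Argaman, SciPost Phys. **17**, 038 (2024).

[7] J. P. Perdew, T. Lebeda, R. Maniar, C. Shahi, A. Ruzsinszky and J. Sun, arXiv:2610.07201.

[8] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999); M. Zworski, *Semiclassical Analysis* (AMS, 2012).

[9] D. Fujiwara, J. Analyse Math. **35**, 41 (1979).

[10] J. J. Duistermaat and V. Guillemin, Invent. Math. **29**, 39 (1975); Yu. Safarov, Funct. Anal. Appl. **22**, 181 (1988); C. D. Sogge and S. Zelditch, Duke Math. J. **114**, 387 (2002).

[11] E. K. U. Gross and R. M. Dreizler, Z. Phys. A **302**, 103 (1981).

[12] L. J. Sham, in *Computational Methods in Band Theory* (Plenum, 1971); L. Kleinman and S. Lee, Phys. Rev. B **37**, 4634 (1988).
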